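\documentclass[11pt,reqno,a4paper]{article}
\usepackage[english]{babel}
\usepackage{times}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\V}{\mathcal V}
\newcommand{\Vloc}{\mathcal V^{1-}_{2,\mathrm{loc}}}
\newcommand{\G}{\mathbf G}
\newcommand{\GG}{\mathbb G}
\newcommand{\RD}{\mathcal{RD}^p_a}
\newcommand{\X}{\mathcal X}
\newcommand{\Alg}{\mathcal A}
\newcommand{\dd}{\partial_x}

\begin{document}

\title{A short proof of the continuity of the It\^o-Lyons map\\ for the rough Landau-Lifshitz-Gilbert equation}
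\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gussetti and Hocquet proved that the Landau-Lifshitz-Gilbert equation on the circle, driven by an anti-symmetric rough driver, is globally well posed, and that its solution depends continuously on the data in $L^\infty(H^k)\cap L^2(H^{k+1})\cap\V^p(H^{k-1})$ for every $k\ge1$. We give a short self-contained proof, with a Lipschitz bound on bounded sets of data. The noise is removed by a rotation of Doss-Sussmann type, which we construct in the Banach algebra $H^{k+1}$. One classical difference estimate for the transformed equation then gives uniqueness, continuous dependence and, by comparing a solution with its translates, all the higher regularity.
\end{abstract}

{\small\noindent\textit{Mathematics Subject Classification (2020):} 60L50, 60H15, 35K59.\\
\textit{Keywords and phrases:} Landau-Lifshitz-Gilbert equation, rough drivers, Wong-Zakai approximation.}

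\tableofcontents

\section{Introduction}

\subsection{Motivation}

The magnetization of a ferromagnet precesses around an effective field while relaxing towards it. Consider a closed wire $\T=\R/\mathbb Z$, keep only the exchange energy, and model thermal agitation by a Wiener process $w$ that depends on the space variable. The direction $u_t(x)\in\Sph$ of the magnetization then obeys the stochastic Landau-Lifshitz-Gilbert equation
\begin{equation}\label{LLG}\tag{LLG}
du=f(u)\,dt+u\times\circ\,dw,\qquad f(u):=u''+u\times u''+|u'|^2u,
\end{equation}
where primes denote derivatives in $x$.

Following Lyons \cite{Lyons}, one expects $u$ to be a continuous function of $w$ and its iterated integrals. Gussetti and Hocquet \cite{GH} proved this in the energy spaces of all orders, and deduced a Wong-Zakai theorem, a support theorem and a large deviation principle. Their method, surveyed in \cite{HHN}, estimates the rough equation directly. It uses a product formula for rough PDEs, remainder estimates for all the tensors $\dd^Nu\otimes\dd^Mu$, a second family of such estimates for differences of solutions, combinatorial identities to organize them, and a rough Gronwall lemma. Solutions are built by smoothing the driver, and the smoothed problems are solved by the implicit function theorem, starting from the deterministic theory.

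An older approach, modelled on Doss \cite{Doss} and Sussmann \cite{Sussmann}, writes $u=Rv$, where $R_t(x)$ is the rotation generated by the noise alone. Goldys, Le and Tran \cite{GLT} introduced it for \eqref{LLG} with one Brownian motion, and Brze\'zniak, Manna and Mukherjee \cite{BMM} used it to prove Wong-Zakai convergence in that case. Goldys, Grotowski and Le \cite{GGL} extended the transformation to several Brownian motions in order to construct weak solutions. The work closest to ours in method is that of Fahim, Hausenblas and Mukherjee \cite{FHM}, who combine such a transformation with maximal regularity to study the equation driven by a geometric rough path. See also \cite{MS} for a recent application to a fourth order model with scalar noise. The introduction of \cite{GH} leaves open how this approach could give Wong-Zakai results for general rough drivers, and we know of no derivation of their full theorem along these lines.

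The purpose of this paper is to give one. The transformation is the known one, and the proof is short for three reasons.
\begin{enumerate}[label=(\arabic*)]
\item We solve the equation for $R$ in the Banach algebra $H^{k+1}(\T;\R^{3\times3})$ rather than at each point $x$. No equation or formula for the derivatives of $R$ is then needed. Lipschitz dependence on the driver follows from the existence bound, applied in another algebra.
\item In the equation for $v$ we use no regularity of $R$ in time beyond continuity. Hence rough analysis plays no part in the nonlinear estimates, and the usual Gronwall lemma suffices.
\item We prove no energy estimate for a single solution beyond $H^1$. The difference estimate of order $k$, which is needed for continuity in any case, gives the bound of order $k+1$ when applied to a solution and its translate.
\end{enumerate}

The individual tools are classical. Linear rough equations in Banach algebras are treated in \cite{FPM,CL,BG}, and we reprove what we need by the point removal argument of Young \cite{Young} and Lyons \cite{Lyons}. The change of algebra in (1) is a form of the familiar device of reading divided differences off triangular $2\times2$ matrices. Item (3) is the method of difference quotients \cite{Nirenberg}, in the spirit of the parameter trick of \cite{Angenent}. The sphere constraint is checked by the usual argument, as in \cite{GH}. Apart from elementary analysis, we quote only the two textbook facts (F1) and (F2) below. In particular we use neither maximal regularity theory nor the solvability of the deterministic equation.

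\paragraph{Organization of the paper}
Section \ref{sec:main} contains the definitions and the statements. In Section \ref{sec:apriori} we remove the noise and estimate the transformed equation. Existence, uniqueness and regularity are proved in Section \ref{sec:existence}, and the continuity of the It\^o-Lyons map in Section \ref{sec:continuity}.

\subsection{Frequently used notations}

We fix $T>0$ and $p\in[2,3)$, and $k\ge1$ is an integer. Constants $C$ depend at most on $k,p,T$, and constants $C_M$ may also depend on $M$. The transpose of a matrix $A$ is $A^*$.

\paragraph{Paths and controls}
For a path $y$ we write $\delta y_{s,t}=y_t-y_s$. A \emph{control} is a continuous function $\omega(s,t)\ge0$ of $s\le t$ that vanishes on the diagonal and satisfies $\omega(s,r)+\omega(r,t)\le\omega(s,t)$. For a Banach space $B$ and $q>0$, let $\V^q_2(B)$ be the space of continuous $B$-valued maps $X_{s,t}$, $0\le s\le t\le T$, such that $|X|^q$ is dominated by a control. For such a map,
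\[
\|X\|_{q;[s,t]}^q:=\sup_P\sum_{[a,b]\in P}|X_{a,b}|^q,
\]
with $P$ ranging over the partitions of $[s,t]$, is itself a control. (It is continuous because enlarging $[s,t]$ by $h$ at one end adds at most the oscillation of $|X|^q$ at scale $h$ plus the dominating control of the added interval.) The space $\V^q(B)$ consists of the paths with $\delta y\in\V_2^q(B)$, normed by $\sup_t|y_t|+\|\delta y\|_{q;[0,T]}$.

We write $X\in\Vloc(B)$ if, for some $q<1$, the interval $[0,T]$ is covered by finitely many compact intervals on each of which $X$ is of class $\V_2^q$. This is a linear space. Summing increments over finer and finer partitions shows that
\begin{equation}\label{constant}
\delta y\in\Vloc(B)\quad\Longrightarrow\quad y\text{ is constant}.
\end{equation}

\paragraph{Sobolev spaces}
The inner product and norm of $L^2=H^0$ on $\T$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_0$. We norm $H^k$ by $\|z\|_k^2=\|z\|_0^2+\|\dd^kz\|_0^2$, and abbreviate $L^2(0,T;H^k)$ to $L^2(H^k)$, and so on. We use the inequalities
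\begin{equation}\label{product}
\|a\|_{L^\infty}^2\le C\|a\|_0\|a\|_1,\qquad \|ab\|_j\le C\|a\|_k\|b\|_j\quad(0\le j\le k).
\end{equation}
The second follows from the first and the Leibniz rule. For $h\in H^{k-1}$ and $z\in H^{k+1}$, put
\[
(h,z)_k:=\langle h,z\rangle-\langle\dd^{k-1}h,\dd^{k+1}z\rangle .
\]
For a compact interval $I$, let $E^k(I)$ be the Hilbert space $L^2(I;H^{k+1})\cap H^1(I;H^{k-1})$, and let $E^k=E^k([0,T])$. We recall two facts \cite[Chap.~III, Lemma 1.2 and Theorem 2.1]{Temam}.
\begin{enumerate}[label=(F\arabic*)]
\item $E^k(I)$ embeds continuously in $C(I;H^k)$. For $z\in E^k(I)$, the function $\|z\|_k^2$ is absolutely continuous and $\frac d{dt}\|z\|_k^2=2(\partial_tz,z)_k$.
\item $E^1(I)$ embeds compactly in $L^2(I;H^1)$.
\end{enumerate}
By (F1) we may use the equivalent norm $\|z\|_{E^k}=\sup_t\|z_t\|_k+\|z\|_{L^2(H^{k+1})}+\|\partial_tz\|_{L^2(H^{k-1})}$.

\section{Settings and main results}\label{sec:main}

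\subsection{Rough drivers}

All Banach algebras below have a unit, with $|1|=1$ and $|ab|\le|a||b|$. By \eqref{product}, $H^k(\T;\R^{3\times3})$ is such an algebra for the equivalent norm $|a|=\sup\{\|ab\|_k:\|b\|_k\le1\}$.

\begin{definition}\label{def:driver}
A \emph{rough driver} in a Banach algebra $\Alg$ is a pair $\G=(G,\GG)\in\V_2^p(\Alg)\times\V_2^{p/2}(\Alg)$ such that
\begin{equation}\label{chen}
G_{s,t}=G_{s,r}+G_{r,t},\qquad \GG_{s,t}=\GG_{s,r}+\GG_{r,t}+G_{r,t}G_{s,r}\qquad(s\le r\le t).
\end{equation}
We set
\[
\|\G\|_\Alg=\|G\|_{p;[0,T]}+\|\GG\|_{p/2;[0,T]},\qquad
\omega_{\G,\Alg}(s,t)=\|G\|^p_{p;[s,t]}+\|\GG\|^{p/2}_{p/2;[s,t]} .
\]
The distance between two drivers is $\|\G-\tilde\G\|_\Alg$, the difference being taken componentwise. We denote by $\RD(H^k)$ the set of rough drivers in $H^k(\T;\R^{3\times3})$ that satisfy
\begin{equation}\label{anti}
G_{s,t}^*=-G_{s,t},\qquad \GG_{s,t}+\GG_{s,t}^*=G_{s,t}^2 .
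\end{equation}
\end{definition}

\begin{remark}
The anti-symmetric drivers of \cite{GH} are limits of pairs $(\delta\Gamma_{s,t},\int_s^td\Gamma_r\,\delta\Gamma_{s,r})$, where $\Gamma$ is smooth in time and $\Gamma^*=-\Gamma$. Such pairs satisfy \eqref{anti} by integration by parts, and \eqref{anti} passes to limits in $L^2(\T)$. Our class therefore contains theirs.
\end{remark}

\subsection{Notion of solution and main results}

We use the notion of solution of \cite{GH}, for a fixed realization of the driver.

\begin{definition}\label{def:solution}
Let $u^0\in H^1(\T;\Sph)$ and $\G\in\RD(H^2)$. A path $u\colon[0,T]\to L^2(\T;\R^3)$ is a \emph{solution starting at $u^0$} if
\begin{enumerate}[label=(\roman*)]
\item $|u_t(x)|=1$ for a.e.\ $(t,x)$;
\item $u\in L^\infty(H^1)\cap L^2(H^2)$;
\item the remainder $u^\natural$ defined by
\begin{equation}\label{rLLG}\tag{rLLG}
\delta u_{s,t}=\int_s^tf(u_r)\,dr+G_{s,t}u_s+\GG_{s,t}u_s+u^\natural_{s,t}
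\end{equation}
belongs to $\Vloc(L^2)$;
\item $u_t\to u^0$ in $L^2$ as $t\downarrow0$.
\end{enumerate}
\end{definition}

The integral makes sense, since (ii) and the bound
\begin{equation}\label{fbound}
\|f(u)\|_0\le C(1+\|u\|_1^2)\|u\|_2
\end{equation}
give $f(u)\in L^2(L^2)$. Let
\[
\X^k:=C([0,T];H^k)\cap L^2(H^{k+1})\cap\V^p(H^{k-1}),
\]
with the sum of the three norms.

\begin{theorem}[Existence, uniqueness and regularity]\label{thm:existence}
For $u^0\in H^1(\T;\Sph)$ and $\G\in\RD(H^2)$, equation \eqref{rLLG} has exactly one solution $u=\pi(u^0,\G)$ starting at $u^0$. With $\omega=\omega_{\G,H^2}$, there are $C,\eta>0$ depending only on $p$ such that
\begin{equation}\label{remainder}
\|u^\natural_{s,t}\|_0\le C\Big(\omega(s,t)^{3/p}+\omega(s,t)^{1/p}\int_s^t\|u_r\times u_r''\|_0\,dr\Big)\qquad\text{if }\omega(s,t)\le\eta .
\end{equation}
If $u^0\in H^k(\T;\Sph)$ and $\G\in\RD(H^{k+1})$, then $u\in\X^k$.
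\end{theorem}

\begin{theorem}[Continuity of the It\^o-Lyons map]\label{thm:continuity}
For every $k\ge1$, the map
\[
\pi\colon H^k(\T;\Sph)\times\RD(H^{k+1})\longrightarrow\X^k
\]
is Lipschitz on bounded sets. That is, if $\|u^0\|_k$, $\|\tilde u^0\|_k$, $\|\G\|_{H^{k+1}}$ and $\|\tilde\G\|_{H^{k+1}}$ are at most $M$, then
\[
\|\pi(u^0,\G)-\pi(\tilde u^0,\tilde\G)\|_{\X^k}\le C_M\big(\|u^0-\tilde u^0\|_k+\|\G-\tilde\G\|_{H^{k+1}}\big).
\]
\end{theorem}

Since $\pi$ is deterministic and continuous, the pathwise solution for a random driver $\G$ is the random variable $\pi(u^0,\G)$. Since convergent sequences are bounded, we also obtain the following.

\begin{corollary}[Wong-Zakai convergence]\label{cor:WZ}
Let $u^0\in H^k(\T;\Sph)$ and $\G^n\to\G$ in $\RD(H^{k+1})$. Then
\[
\|\pi(u^0,\G^n)-\pi(u^0,\G)\|_{\X^k}=O\big(\|\G^n-\G\|_{H^{k+1}}\big).
\]
\end{corollary}

\begin{remark}
Theorem \ref{thm:continuity} and Corollary \ref{cor:WZ} contain the main result of \cite{GH}, for all $k$ and with its rate (Theorems 2.14 and 5.7 and Corollaries 2.15 and 5.9 in the arXiv version). The support theorem and the large deviation principle of \cite[Section 6]{GH} use the equation only through the continuity of $\pi$, so their derivation is unchanged. The moment bounds and the comparison with Stratonovich solutions in \cite{GH} are separate statements, which we neither use nor revisit.
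\end{remark}

\section{Change of unknown and a priori estimates}\label{sec:apriori}

\subsection{The flow of a rough driver}

Let $\G$ be a rough driver in a Banach algebra $\Alg$. Write $\omega=\omega_{\G,\Alg}$, $\theta=3/p>1$ and
\[
\mu_{s,t}=1+G_{s,t}+\GG_{s,t},\qquad \mu^P=\mu_{t_n,t_{n+1}}\cdots\mu_{t_1,t_2}\,\mu_{t_0,t_1},
\]
where $P=\{s=t_0<\dots<t_{n+1}=t\}$ is a partition of $[s,t]$ with $n$ interior points.

\begin{lemma}\label{lem:flow}
The limit $U_{s,t}=\lim_P\mu^P$ under refinement exists, and $U_{s,t}=U_{r,t}U_{s,r}$ for $s\le r\le t$. There are $K,\eta>0$ depending only on $p$ such that
\begin{equation}\label{euler}
|U_{s,t}-\mu_{s,t}|\le K\omega(s,t)^\theta\qquad\text{if }\omega(s,t)\le\eta .
\end{equation}
Call $R_t:=U_{0,t}$ the \emph{flow} of $\G$. If $\tilde\G$ is another driver, with flow $S$, and $\|\G\|_\Alg,\|\tilde\G\|_\Alg\le M$, then
\begin{equation}\label{flowbounds}
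\|R\|_{\V^p(\Alg)}\le C_M,\qquad \|R-S\|_{\V^p(\Alg)}\le C_M\|\G-\tilde\G\|_\Alg,
\end{equation}
where $C_M$ does not depend on $\Alg$.
\end{lemma}

\begin{proof}
\textbf{Step 1: construction.} By \eqref{chen},
\[
\mu_{r,t}\mu_{s,r}-\mu_{s,t}=G_{r,t}\GG_{s,r}+\GG_{r,t}G_{s,r}+\GG_{r,t}\GG_{s,r},
\]
which has norm at most $3\omega(s,t)^\theta$ if $\omega(s,t)\le1$. Let $K=12\sum_{j\ge1}(2/j)^\theta$, and choose $\eta\in(0,1)$ with $2\eta^{1/p}+K\eta^\theta\le1$. We claim that, whenever $\omega(s,t)\le\eta$,
\begin{equation}\label{young}
|\mu^P-\mu_{s,t}|\le12\sum_{j=1}^n(2/j)^\theta\,\omega(s,t)^\theta,\qquad\text{and hence}\quad|\mu^P|\le2 .
\end{equation}
This is clear for $n=0$. If $n\ge1$, superadditivity gives an interior point $t_i$ with $\omega(t_{i-1},t_{i+1})\le2\omega(s,t)/n$. By induction, the products over $[s,t_{i-1}]$ and $[t_{i+1},t]$ have norm at most $2$. Removing $t_i$ therefore changes $\mu^P$ by at most $12(2\omega(s,t)/n)^\theta$, and \eqref{young} follows by induction.

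If $P'$ refines $P$, we replace the factors of $\mu^P$ one at a time and get from \eqref{young}
\[
|\mu^{P'}-\mu^P|\le4K\sum_{[a,b]\in P}\omega(a,b)^\theta .
\]
The right hand side tends to zero with the mesh of $P$. So when $\omega(s,t)\le\eta$, the limit $U_{s,t}$ exists, satisfies \eqref{euler} and has norm at most $2$.

Any interval splits into at most $1+\omega(0,T)/\eta$ intervals of this kind, and the limit may be taken over partitions containing prescribed points. Thus $U_{s,t}$ always exists, is multiplicative, and has norm at most $2^{1+\omega(0,T)/\eta}$. Using \eqref{euler} if $\omega(s,t)\le\eta$ and this bound otherwise, we find
\[
|\delta R_{s,t}|\le|U_{s,t}-1|\,|R_s|\le C_M\,\omega(s,t)^{1/p}.
\]
This proves the first bound in \eqref{flowbounds}, with a constant independent of $\Alg$.

\textbf{Step 2: dependence on the driver.} We may assume $\varepsilon:=\|\G-\tilde\G\|_\Alg>0$. Give $\Alg\times\Alg$ the componentwise product and the norm
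\[
|(a,b)|=\max(|a|,|b|)+\varepsilon^{-1}|a-b| .
\]
It is a Banach algebra, because $ac-bd=a(c-d)+(a-b)d$. In this algebra $(\G,\tilde\G)$ is a rough driver of size at most $2M+1$, and its flow is $(R,S)$. Step 1 gives $\varepsilon^{-1}\|R-S\|_{\V^p(\Alg)}\le C_{2M+1}$.
\end{proof}

\subsection{Removing the noise}

From now on $\G\in\RD(H^2)$ and $\omega=\omega_{\G,H^2}$. We apply Lemma \ref{lem:flow} in $H^2(\T;\R^{3\times3})$, adjusting $K$ and $\eta$ for the equivalence of norms. If $\G\in\RD(H^{k+1})$, the same products converge in $H^{k+1}$, so \eqref{flowbounds} holds in $H^{k+1}$ for the same flow $R$.

\begin{lemma}\label{lem:rotation}
We have $R_t(x)\in SO(3)$ for all $(t,x)$. In particular $U_{s,t}=R_tR_s^*$.
\end{lemma}

\begin{proof}
For $\omega(s,t)\le\eta$, omitting the indices $s,t$, we have by \eqref{euler} and \eqref{anti}
\[
U^*U-1=(G+G^*)+(\GG+\GG^*+G^*G)+O(\omega^\theta)=O(\omega^\theta).
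\]
As $\delta(R^*R)_{s,t}=R_s^*(U_{s,t}^*U_{s,t}-1)R_s$, \eqref{constant} gives $R_t^*R_t=1$. The determinant equals $1$ by continuity in $t$.
\end{proof}

\begin{lemma}[Variation of constants]\label{lem:duhamel}
Let $g\in L^1(L^2)$ and $u\colon[0,T]\to L^2$. The map $u^\natural_{s,t}=u_t-\mu_{s,t}u_s-\int_s^tg_r\,dr$ belongs to $\Vloc(L^2)$ if and only if
\begin{equation}\label{duhamel}
u_t=R_t\Big(u_0+\int_0^tR_r^*g_r\,dr\Big)\qquad\text{for all }t .
\end{equation}
In that case, for $\omega(s,t)\le\eta$ and with $C$ depending only on $p$,
\begin{equation}\label{linrem}
\|u^\natural_{s,t}\|_0\le C\Big(\omega(s,t)^{3/p}\|u_s\|_0+\omega(s,t)^{1/p}\int_s^t\|g_r\|_0\,dr\Big).
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{duhamel} holds, then $u$ is continuous and
\[
u^\natural_{s,t}=(U_{s,t}-\mu_{s,t})u_s+\int_s^t(U_{r,t}-1)g_r\,dr .
\]
Now \eqref{euler} gives \eqref{linrem}. Since $1+1/p\ge3/p$, the right hand side of \eqref{linrem} is at most a multiple of $(\omega(s,t)+\int_s^t\|g_r\|_0dr)^{3/p}$. Hence $u^\natural\in\Vloc(L^2)$, with $q=p/3$.

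Conversely, let $u^\natural\in\Vloc(L^2)$, and let $z$ be the difference of the two sides of \eqref{duhamel}. By the first part, $z_t-\mu_{s,t}z_s$ belongs to $\Vloc(L^2)$. Fixing $s$ at the left end of each interval of the covering shows that $z$ is continuous, hence bounded. By \eqref{euler},
\[
\delta(R^*z)_{s,t}=R_t^*\big[(z_t-\mu_{s,t}z_s)+(\mu_{s,t}-U_{s,t})z_s\big]
\]
also belongs to $\Vloc(L^2)$. Since $z_0=0$, \eqref{constant} gives $z=0$.
\end{proof}

For $R\in H^2(\T;SO(3))$ and $v\in H^2$, let $F_R(v):=R^*f(Rv)$. We have
\begin{equation}\label{defb}
R^*(Rv)''=v''+b,\qquad b:=R^*(2R'v'+R''v).
\end{equation}
Rotations preserve the vector product, so
\begin{equation}\label{defF}
F_R(v)=v''+v\times v''+N_R(v),\qquad N_R(v):=b+v\times b+|(Rv)'|^2v .
\end{equation}
Multiplication by the flow $R\in C([0,T];H^2)$, or by its transpose, preserves conditions (i) and (ii) of Definition \ref{def:solution}. Lemma \ref{lem:duhamel} with $g=f(u)\in L^2(L^2)$ therefore gives the following.

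\begin{proposition}\label{pro:equivalence}
Let $R$ be the flow of $\G\in\RD(H^2)$. A path $u$ is a solution of \eqref{rLLG} starting at $u^0$ if and only if $v=R^*u$ is a continuous, sphere-valued element of $E^1$ with $v_0=u^0$ and
\begin{equation}\label{PDE}
\partial_tv=F_{R_t}(v).
\end{equation}
\end{proposition}

No further rough analysis is needed. In the rest of this section, $R$ and $S$ are arbitrary $SO(3)$-valued coefficients.

\subsection{The difference estimate}

The first lemma handles the principal part of \eqref{defF}, and the second handles everything else.

\begin{lemma}\label{lem:coercive}
Let $z\in H^{k+1}$, $a\in H^k$, $g\in H^{k-1}$ and $h=z''+a\times z''+g$. Then
\[
2(h,z)_k+\|z\|_{k+1}^2\le C\big((1+\|a\|_k^2)\|z\|_k^2+\|g\|_{k-1}^2\big).
\]
\end{lemma}

\begin{proof}
Put $Q=(1+\|a\|_k)\|z\|_k+\|g\|_{k-1}$. The Leibniz rule gives
\[
\dd^{k-1}h=\dd^{k+1}z+a\times\dd^{k+1}z+r,\qquad r=\dd^{k-1}g+\sum_{j=1}^{k-1}\binom{k-1}{j}\dd^ja\times\dd^{k+1-j}z .
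\]
Estimating $\dd^ja$ in $L^\infty$, we get $\|r\|_0\le CQ$. The vector $a\times\dd^{k+1}z$ is orthogonal to $\dd^{k+1}z$, and $|\langle h,z\rangle|+\|z\|_0^2\le CQ\|z\|_{k+1}$. Hence $(h,z)_k\le-\|z\|_{k+1}^2+CQ\|z\|_{k+1}$, and Young's inequality concludes.
\end{proof}

\begin{lemma}\label{lem:nonlinear}
Let $v,w\in H^{k+1}$ and $R,S\in H^{k+1}(\T;SO(3))$, with $\|v\|_k,\|w\|_k,\|R\|_{k+1},\|S\|_{k+1}\le M$. Put $z=v-w$. Then
\begin{equation}\label{difference}
\begin{gathered}
F_R(v)-F_S(w)=z''+v\times z''+g,\\
\|g\|_{k-1}\le C_M\big(1+\|v\|_{k+1}+\|w\|_{k+1}\big)\big(\|z\|_k+\|R-S\|_{k+1}\big).
\end{gathered}
\end{equation}
For $k=1$ we also have
\begin{equation}\label{subcritical}
\|N_R(v)\|_0^2\le C_M(1+\|v\|_2).
\end{equation}
\end{lemma}

\begin{proof}
We have $g=z\times w''+N_R(v)-N_S(w)$, and we estimate each term by \eqref{product}. Let $d=\|z\|_k+\|R-S\|_{k+1}$.

First, $\|z\times w''\|_{k-1}\le Cd\|w\|_{k+1}$. Next, $b+v\times b$ is a sum of products of entries of $v,v',R,R',R''$, each containing exactly one factor $v'$ or $R''$. We place that factor in $H^{k-1}$ and the others in $H^k$. This shows that $(v,R)\mapsto b+v\times b$ is bounded and Lipschitz from bounded subsets of $H^k\times H^{k+1}$ to $H^{k-1}$.

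Finally, with $u=Rv$ and $y=Sw$,
\[
|u'|^2v-|y'|^2w=\big((u-y)'\cdot(u+y)'\big)v+|y'|^2z .
\]
Here $\|(u-y)'\|_{k-1}\le C_Md$, $\|y'\|_{k-1}\le C_M$ and $\|u'\|_k+\|y'\|_k\le C_M(\|v\|_{k+1}+\|w\|_{k+1})$. This proves \eqref{difference}.

For \eqref{subcritical}, it remains to note that $\big\||u'|^2v\big\|_0^2\le C_M\|u'\|_{L^\infty}^2\le C_M\|v\|_2$, by the first inequality in \eqref{product}.
\end{proof}

\begin{proposition}[Difference estimate]\label{pro:stability}
Let $v,w\in E^k$ solve \eqref{PDE} with coefficients $R$ and $S$ in $C([0,T];H^{k+1}(\T;SO(3)))$, respectively. If the norms of $v,w,R,S$ in these spaces are at most $M$, then
\[
\|v-w\|_{E^k}\le C_M\Big(\|v_0-w_0\|_k+\sup_t\|R_t-S_t\|_{k+1}\Big).
\]
\end{proposition}

\begin{proof}
Let $z=v-w$, $\varepsilon=\sup_t\|R_t-S_t\|_{k+1}$ and $m=1+\|v\|_{k+1}+\|w\|_{k+1}$, so that $\int_0^Tm^2dt\le C_M$. By (F1), \eqref{difference} and Lemma \ref{lem:coercive},
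\[
\frac d{dt}\|z\|_k^2+\|z\|_{k+1}^2\le C_M\,m^2\big(\|z\|_k^2+\varepsilon^2\big).
\]
Gronwall's lemma gives the required bound for $\sup_t\|z_t\|_k$, and integration gives it for $\|z\|_{L^2(H^{k+1})}$. The bound for $\partial_tz=z''+v\times z''+g$ in $L^2(H^{k-1})$ then follows from \eqref{product} and \eqref{difference}.
\end{proof}

\subsection{The norm constraint and the energy bound}

\begin{lemma}\label{lem:energy}
Let $\tau\le T$ and $R\in C([0,T];H^2(\T;SO(3)))$, with $\sup_t\|R_t\|_2\le M$. If $v\in E^1([0,\tau])$ solves \eqref{PDE} and $|v_0|=1$, then
\[
|v_t|=1\quad\text{and}\quad\|v_t\|_1\le e^{CM^2T}\|v_0\|_1\qquad\text{for all }t\le\tau .
\]
\end{lemma}

\begin{proof}
Let $u=Rv$ and $\rho=|v|^2-1=|u|^2-1$. Then
\[
\partial_t\rho=2u\cdot f(u)=\rho''+2|u'|^2\rho,\qquad\text{so}\qquad\frac d{dt}\|\rho\|_0^2\le4\|u'\|_{L^\infty}^2\|\rho\|_0^2 .
\]
Since $u\in L^2(0,\tau;H^2)$ and $\rho_0=0$, Gronwall's lemma gives $\rho=0$.

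It follows that $u\cdot u''=-|u'|^2$, and so $f(u)=u\times u''-u\times(u\times u'')$. With $h=v''+b$ as in \eqref{defb}, the equation becomes
\[
\partial_tv=v\times h-v\times(v\times h).
\]
Hence $v\cdot\partial_tv=0$ and $2h\cdot\partial_tv=2|v\times h|^2=|\partial_tv|^2$. By (F1),
\[
\frac d{dt}\|v\|_1^2=-2\langle\partial_tv,h-b\rangle=-\|\partial_tv\|_0^2+2\langle\partial_tv,b\rangle\le\|b\|_0^2\le CM^2\|v\|_1^2 .
\]
Gronwall's lemma concludes.
\end{proof}

\section{Application to existence and uniqueness}\label{sec:existence}

Theorem \ref{thm:existence} will follow from the next statement about the transformed equation.

\begin{proposition}\label{pro:PDE}
Let $u^0\in H^k(\T;\Sph)$ and $R\in C([0,T];H^{k+1}(\T;SO(3)))$, with $\|u^0\|_k\le M$ and $\sup_t\|R_t\|_{k+1}\le M$. Then \eqref{PDE} has exactly one solution $v\in E^1$ with $v_0=u^0$. It is sphere-valued, belongs to $E^k$, and satisfies $\|v\|_{E^k}\le C_M$.
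\end{proposition}

\subsection{Proof of existence and uniqueness}

Let $k=1$. Uniqueness follows from Proposition \ref{pro:stability} with $R=S$. For existence, put $L=1+Me^{CM^2T}$, with $C$ as in Lemma \ref{lem:energy}.

\textbf{Step 1: local solutions.} Let $s\in[0,T)$ and $a\in H^1$ with $\|a\|_1\le L-1$. Let $\Pi_n$ be the $L^2$-orthogonal projection onto trigonometric polynomials of degree at most $n$. Consider the ordinary differential equation
\[
\partial_tv^n=\Pi_nF_{R_t}(v^n),\qquad v^n_s=\Pi_na .
\]
Its right hand side is polynomial in $v^n$ and continuous in $t$, and $(\partial_tv^n,v^n)_1=(F_{R_t}(v^n),v^n)_1$. As long as $\|v^n\|_1\le L$, Lemma \ref{lem:coercive} and \eqref{subcritical} give
\[
\frac d{dt}\|v^n\|_1^2+\|v^n\|_2^2\le C_L(1+\|v^n\|_2)\le\frac1\tau+\frac12\|v^n\|_2^2,
\]
where $\tau>0$ depends only on $L$. Since $(L-1)^2+1<L^2$, the solution $v^n$ exists on $I=[s,\min(s+\tau,T)]$ and satisfies $\|v^n\|_1\le L$ there. Integrating the inequality and using \eqref{fbound}, we obtain $\|v^n\|_{E^1(I)}\le C_L$.

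By (F2), a subsequence converges weakly in $E^1(I)$ and strongly in $L^2(I;H^1)$. By (F1), its limit satisfies $v_s=a$ and $\|v\|_{E^1(I)}\le C_L$. Apply \eqref{difference} with $w=v^n$ and $S=R$. The term $z''+v\times z''$ tends to zero weakly in $L^2(I;L^2)$, and $g$ tends to zero in $L^1(I;L^2)$ by the Cauchy-Schwarz inequality. Testing the equation for $v^n$ against a trigonometric polynomial times a smooth function of time, we conclude that $v$ solves \eqref{PDE} on $I$.

\textbf{Step 2: continuation.} By Lemma \ref{lem:energy}, a solution starting at $u^0$ is sphere-valued and satisfies $\|v_t\|_1\le L-1$ as long as it exists. We may therefore apply Step 1 successively at $s=0,\tau,2\tau,\dots$ The pieces agree at the junctions, so they form a sphere-valued solution on $[0,T]$ with $\|v\|_{E^1}\le C_M$. This proves Proposition \ref{pro:PDE} for $k=1$.

\subsection{Higher order regularity}

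Suppose that Proposition \ref{pro:PDE} holds for $k$, and that its hypotheses hold for $k+1$. For $h\ne0$, the translate $v^h_t=v_t(\cdot+h)$ solves \eqref{PDE} with coefficient $R^h_t=R_t(\cdot+h)$, and $\|v^h\|_{E^k}=\|v\|_{E^k}\le C_M$. Proposition \ref{pro:stability} gives
\[
\|v^h-v\|_{E^k}\le C_M\Big(\|u^0(\cdot+h)-u^0\|_k+\sup_t\|R^h_t-R_t\|_{k+1}\Big)\le C_M|h| .
\]
The quotients $(v^h-v)/h$ are thus bounded in the reflexive space $E^k$, and they converge to $v'$ as distributions. Hence $v'\in E^k$ and $\|v'\|_{E^k}\le C_M$. Together with the bound on $v$ in $E^k$, this gives $v\in E^{k+1}$ and $\|v\|_{E^{k+1}}\le C_M$. Proposition \ref{pro:PDE} follows by induction.\qed

\subsection{Return to the rough equation}

The bilinear map $(A,v)\mapsto Av$ satisfies
\begin{equation}\label{bilinear}
\|Av\|_{\X^k}\le C\|A\|_{\V^p(H^{k+1})}\|v\|_{E^k}
\end{equation}
for any matrix-valued path $A$. For the norms of $C([0,T];H^k)$ and $L^2(H^{k+1})$ this is \eqref{product}. For the $p$-variation it follows from
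\begin{equation}\label{leibniz}
\delta(Av)_{s,t}=\delta A_{s,t}\,v_t+A_s\,\delta v_{s,t}
\end{equation}
and $\|\delta v_{s,t}\|_{k-1}\le\int_s^t\|\partial_rv_r\|_{k-1}\,dr$.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By Lemmas \ref{lem:flow} and \ref{lem:rotation}, Proposition \ref{pro:PDE} applies to the flow $R$ of $\G$. Let $v$ be the solution it provides. By Proposition \ref{pro:equivalence}, $u=Rv$ is the only solution of \eqref{rLLG} starting at $u^0$. Estimate \eqref{remainder} is \eqref{linrem}, because $\|u_s\|_0=1$ and $|f(u)|=\sqrt2\,|u\times u''|$. For data in $H^k(\T;\Sph)\times\RD(H^{k+1})$ we have $R\in\V^p(H^{k+1})$ and $v\in E^k$, so $u\in\X^k$ by \eqref{bilinear}.
\end{proof}

\section{Continuity of the It\^o-Lyons map}\label{sec:continuity}

\begin{proof}[Proof of Theorem \ref{thm:continuity}]
Write $\pi(u^0,\G)=Rv$ and $\pi(\tilde u^0,\tilde\G)=Sw$, where $R$ and $S$ are the flows of $\G$ and $\tilde\G$. By Lemma \ref{lem:flow}, both flows have norm at most $C_M$ in $\V^p(H^{k+1})$, and
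\[
\|R-S\|_{\V^p(H^{k+1})}\le C_M\|\G-\tilde\G\|_{H^{k+1}} .
\]
By Proposition \ref{pro:PDE}, $v$ and $w$ have norm at most $C_M$ in $E^k$. Proposition \ref{pro:stability} then gives
\[
\|v-w\|_{E^k}\le C_M\big(\|u^0-\tilde u^0\|_k+\|\G-\tilde\G\|_{H^{k+1}}\big).
\]
It remains to apply \eqref{bilinear} to the two terms of $Rv-Sw=(R-S)v+S(v-w)$.
\end{proof}

\begin{remark}[A gain of one derivative]
Both theorems remain true with $\V^p(H^k)$ in place of $\V^p(H^{k-1})$ in the definition of $\X^k$. Indeed, a real absolutely continuous function $c$ satisfies
\[
(c_t-c_s)^2\le2\big|c_t|c_t|-c_s|c_s|\big|\le4\int_s^t|c_r||\dot c_r|\,dr .
\]
Apply this to the real Fourier coefficients of $v\in E^k$ and sum with the weights of $H^k$. The Cauchy-Schwarz inequality gives
\[
\|\delta v_{s,t}\|_k^2\le C\int_s^t\|v_r\|_{k+1}\|\partial_rv_r\|_{k-1}\,dr .
\]
Thus $E^k$ embeds continuously in $\V^2(H^k)\subset\V^p(H^k)$, and \eqref{leibniz} yields \eqref{bilinear} for the stronger norm.
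\end{remark}

\end{document}
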